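\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[The BGK model with in-flow data: a short proof]{The BGK model with in-flow data: A short proof of well-posedness and of the recovery of the collision frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textbf{Key words}: BGK model, albedo operator, collision frequency, inverse problems}

\begin{document}

\begin{abstract}
We consider the Bhatnagar--Gross--Krook (BGK) equation in a bounded convex domain, with prescribed in-flow and collision frequency $\gamma(x)\rho^\alpha T^\beta$. Lai and Zhou proved that this problem is well posed near the global Maxwellian, that the albedo operator determines $\gamma$, and that it determines $(\alpha,\beta)$ under a smallness condition on $\gamma$.

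We give a short, self-contained proof of all three results, and we remove the smallness condition. The proof rests on one comparison estimate along characteristics. For the forward problem, this estimate gives a contraction for the five moments of the solution. For the inverse problem, it shows that a beam with small velocity support measures the integrals of the nonlinear collision frequency along rays. No $L^2$ theory and no linearization are used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In kinetic theory a gas in a domain $\Omega\subset\R^3$ is represented by its density $F(t,x,v)$ at time $t$, position $x$ and velocity $v$. Bhatnagar, Gross and Krook \cite{BGK} proposed to model the collisions in the Boltzmann equation by relaxation toward a local equilibrium:
\begin{equation*}
\p_tF+v\cdot\nabla_xF=q\,(M(F)-F),\qquad
M(F)=\frac{\rho}{(2\pi T)^{3/2}}\exp\Big(-\frac{|v-U|^2}{2T}\Big).
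\end{equation*}
The factor $q$ is the collision frequency. The density $\rho$, the bulk velocity $U$ and the temperature $T$ are read off from five moments of $F$:
\begin{equation}\label{eq:moments}
\big(\rho,\ \rho U,\ \rho|U|^2+3\rho T\big)=\langle\phi F\rangle:=\int_{\R^3}\phi F\,dv,
\qquad \phi(v):=(1,v,|v|^2).
\end{equation}

For constant $q$, global weak solutions were constructed by Perthame \cite{Perthame}, and weighted $L^\infty$ bounds and uniqueness are due to Perthame and Pulvirenti \cite{PP}. Frequencies depending on $\rho$ and $T$ were treated near equilibrium on the torus in \cite{Yun}, and with diffuse reflection at the boundary in \cite{CKP}. Recent work covers data near vacuum \cite{ParkYun} and large data in a slab \cite{ChoiSong}. The in-flow problem studied here, together with its inverse problem, is that of Lai and Zhou \cite{LZ}.

\subsection{Problem setup: in-flow data and the albedo operator}

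Throughout the paper, $\Omega\subset\R^3$ is open, bounded and convex, with smooth boundary and outward unit normal $\nu$. We fix an arbitrary $t^*>0$ and put $S_\pm=\{(x,v)\in\p\Omega\times\R^3:\pm\nu(x)\cdot v>0\}$. The problem is
\begin{equation}\label{eq:BGK}
\left\{
\begin{array}{ll}
\p_tF+v\cdot\nabla_xF=q\,(M(F)-F)&\text{ in }(0,t^*)\times\Omega\times\R^3,\\
F=F_{in}&\text{ on }\{0\}\times\Omega\times\R^3,\\
F=F_-&\text{ on }(0,t^*)\times S_-,
\end{array}\right.
\end{equation}
where
\[
q=\gamma(x)\rho^\alpha T^\beta,\qquad 0\le\gamma\in L^\infty(\Omega),\qquad \alpha,\beta\in\R .
\]
The albedo operator $\mathcal A_q$ sends the in-flow $F_-$ to the out-flow $F|_{(0,t^*)\times S_+}$, for a gas that is initially at equilibrium. The inverse problem is the following.
\begin{center}
{\bf (IP)}\quad\textit{Recover the function $\gamma$ and the exponents $\alpha,\beta$ from $\mathcal A_q$.}
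\end{center}

\subsection{Forward problem: solutions in a weighted $L^\infty$ space}

Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $w(v)=(1+c_1|v|^2)^{c_2}$, where $c_1,c_2>0$. We write
\[
F=\mu+\sqrt\mu f,\qquad F_{in}=\mu+\sqrt\mu f_{in},\qquad F_-=\mu+\sqrt\mu f_-,
\]
and measure the size of the data by
\begin{equation}\label{eq:size}
\varepsilon:=\|wf_{in}\|_{L^\infty_{x,v}}+\sup_{0\le t\le t^*}\|wf_-(t)\|_{L^\infty_{x,v}}.
\end{equation}
By a \emph{solution} we mean a mild solution for which $wf$ is bounded and $\rho,T$ are bounded below by a positive constant. As usual, ``mild'' means that along almost every characteristic $F$ is absolutely continuous, satisfies the equation and starts from the prescribed value.

\begin{theorem}\label{thm:forward}
There are $\varepsilon_0,C>0$, depending only on $t^*,w,\alpha,\beta$ and $\|\gamma\|_{L^\infty}$, such that \eqref{eq:BGK} has exactly one solution whenever $\varepsilon<\varepsilon_0$. This solution satisfies
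\begin{equation}\label{eq:forward}
\sup_{0\le t\le t^*}\|wf(t)\|_{L^\infty_{x,v}}
\le C\Big(\|wf_{in}\|_{L^\infty_{x,v}}+\sup_{0\le t\le t^*}\|wf_-(t)\|_{L^\infty_{x,v}}\Big).
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{LZ}, without the hypotheses $\gamma\ge c_0>0$ and $w^{-2}\in L^1$ made there.

We prove it by a contraction for the moments $\langle\phi F\rangle$, using classical tools. The Lipschitz continuity of the Maxwellian underlies \cite{PP}, and a pointwise version with Gaussian weight appears in \cite{BangYun}. A fixed point for the macroscopic quantities was used by Ukai \cite{Ukai} for the stationary BGK model, and by Stefanov and Zhong \cite{SZ} for nonlinear radiative transport. The exponential weight in time is Bielecki's \cite{Bielecki}.

\subsection{Inverse problems: recovery of the collision frequency}

Take $F_{in}=\mu$. By Theorem~\ref{thm:forward}, the operator $\mathcal A_q$ is defined on
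\[
\mathcal X_{\varepsilon_0}:=\Big\{\mu+\sqrt\mu f_-:\ \sup_{0\le t\le t^*}\|wf_-(t)\|_{L^\infty_{x,v}}<\varepsilon_0\Big\}.
\]
In the next two statements $q_j=\gamma_j(x)\rho^{\alpha_j}T^{\beta_j}$ with $0\le\gamma_j\in L^\infty(\Omega)$, $j=1,2$, and $\varepsilon_0$ is any positive number for which Theorem~\ref{thm:forward} applies to both $q_1$ and $q_2$.

\begin{theorem}[Recovery of $\gamma$]\label{thm:gamma}
If $\mathcal A_{q_1}=\mathcal A_{q_2}$ on $\mathcal X_{\varepsilon_0}$, then $\gamma_1=\gamma_2$ almost everywhere in $\Omega$.
\end{theorem}

\begin{theorem}[Recovery of $\alpha,\beta$]\label{thm:powers}
If $\mathcal A_{q_1}=\mathcal A_{q_2}$ on $\mathcal X_{\varepsilon_0}$ and $\gamma_1,\gamma_2>0$ almost everywhere, then $\alpha_1=\alpha_2$ and $\beta_1=\beta_2$.
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.2 and 1.3]{LZ}. The second of those theorems requires $t^*\|\gamma\|_{L^\infty}$ to be small (Assumption 1 in \cite{LZ}). Theorem~\ref{thm:powers} has no such condition. As in \cite{LZ}, the proofs are constructive; see \eqref{eq:beam}, \eqref{eq:slice} and \eqref{eq:ratio}.
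\end{remark}

For the linear Boltzmann equation, Choulli and Stefanov \cite{CS} recovered the absorption from the particles that cross the domain without colliding, and we rely on the same principle. Collision kernels in nonlinear Boltzmann equations are studied in \cite{LUY,LiOuyang,LinLiu}. Apart from \cite{LZ}, the work closest to ours is that of Stefanov and Zhong \cite{SZ} on two-photon absorption. They add a concentrated beam to a background illumination and measure the absorption that the background induces, in the spirit of Isakov's linearization at a nontrivial solution \cite{Isakov}. The use of a background together with a beam is their idea, and the norm $\|\cdot\|_*$ below is a weighted version of the one in \cite{SZ,LZ}.

We add two observations. First, a beam of fixed amplitude supported in a small cube $V$ of velocities changes the moments by only $O(|V|)$. The nonlinearity sees nothing but the moments, so the attenuation of this beam can be read directly from the nonlinear equation. Second, an in-flow can be chosen so that, for a short time and near a supporting plane of $\Omega$, the moments are almost equal to a prescribed constant vector. A fast beam through this layer then measures $\rho^\alpha T^\beta$ at prescribed values of $\rho$ and $T$.

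\subsection{Comparison with the earlier proof}

To our knowledge, the only earlier proof is the one in \cite{LZ}. For the forward problem it expands the collision operator about $\mu$, develops an $L^2$ theory for the linear part, passes to $L^\infty$ by Guo's method \cite{Guo}, and iterates on the nonlinear remainder. For the inverse problem it expands the solution to second order in the data, and analyzes both linearized equations with singular sources through iterated limits.

None of these steps is needed here. On a finite time interval, Gr\"onwall's inequality replaces the $L^2$--$L^\infty$ argument, and the resulting estimate \eqref{eq:key} also replaces the second-order expansion. Assumption 1 serves in \cite{LZ} to make the effect of collisions small on all of $(0,t^*)$. We measure at times of order $\delta$, when this effect is $O(\delta)$ for every bounded $\gamma$, and let $\delta\to0$.

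Section~\ref{sec:prelim} contains the comparison estimate. Theorem~\ref{thm:forward} is proved in Section~\ref{sec:forward}, and Theorems~\ref{thm:gamma} and~\ref{thm:powers} in Section~\ref{sec:inverse}.

\section{Preliminaries and a comparison estimate}\label{sec:prelim}

Set
\[
\sigma(v):=\sqrt{\mu(v)}/w(v),
\]
so that $|wf|\le\varepsilon$ means $|F-\mu|\le\varepsilon\sigma$. Note that $\mu\le C\sigma$ and that $|\phi|\sigma$ is bounded and integrable. Unless stated otherwise, constants depend only on $t^*,w,\alpha,\beta$ and $\|\gamma\|_{L^\infty}$.

\subsection{Characteristics}

Let $d=\operatorname{diam}\Omega$. For $x\in\Omega$ and $v\ne0$, or for $(x,v)\in S_+$, put
\[
\tau_-=\tau_-(x,v):=\sup\{s>0:x-sv\in\Omega\}\in(0,d/|v|].
\]
By convexity, $x-sv\in\Omega$ for $0<s<\tau_-$, and $(x-\tau_-v,v)\in S_-$. We identify the data $(F_{in},F_-)$ with their free transport
\[
D(t,x,v):=\begin{cases}
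F_{in}(x-tv,v),& t\le\tau_-,\\
F_-(t-\tau_-,x-\tau_-v,v),& t>\tau_-.
\end{cases}
\]
We only consider data with $\varepsilon\le1$ in \eqref{eq:size}. Thus $|D-\mu|\le\varepsilon\sigma$ and $|D|\le C\sigma$.

Let $q(t,x)\ge0$ and $g(t,x,v)$ be bounded. Solving an ordinary differential equation on each line, we see that the mild solution of $(\p_t+v\cdot\nabla_x+q)u=g$ with data $D$ is
\begin{equation}\label{eq:duhamel}
u=E_\ell D+\int_0^\ell E_s\,g(t-s,x-sv,v)\,ds,\qquad
E_s:=\exp\Big(-\int_0^sq(t-s',x-s'v)\,ds'\Big),
\end{equation}
where $\ell=\min\{t,\tau_-\}$. We have $0<E_s\le1$, and we call $E:=E_\ell$ the \emph{attenuation} of $q$.

For fixed $v$, the coordinates $y=x-sv$ on $\Omega$, with $(x,v)\in S_+$ and $0<s<\tau_-$, satisfy
\begin{equation}\label{eq:jacobian}
dy=|\nu(x)\cdot v|\,dS_x\,ds,
\end{equation}
and the same holds for the corresponding coordinates based on $S_-$. By Fubini's theorem, changing $q$, $g$ or the data on a null set therefore changes \eqref{eq:duhamel} only on a null subset of $(0,t^*)\times S_+$, and only on a null subset of each slice $\{t\}\times\Omega\times\R^3$. Pointwise estimates for solutions are understood almost everywhere on each of these sets.

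\subsection{The collision term as a function of the moments}

Through \eqref{eq:moments}, $(\rho,U,T)$ is a smooth function of the moment vector $m$ on the open convex set
\[
\mathcal O:=\{(a,b,c)\in\R\times\R^3\times\R:\ a>0,\ c>|b|^2/a\}=\{\rho>0,\ T>0\}.
\]
For $m\in\mathcal O$, let $M_m(v)$ be the Maxwellian with these parameters, and let $\kappa(m)=\rho^\alpha T^\beta$. At $m_0:=\langle\phi\mu\rangle=(1,0,3)$ we have $M_{m_0}=\mu$ and $\kappa(m_0)=1$. We fix a closed ball $B\subset\mathcal O$, with center $m_0$ and radius $r>0$, on which $T\le3/2$.

\begin{lemma}\label{lem:lip}
For $m,m'\in B$ and $v\in\R^3$,
\[
\kappa(m)+\frac{M_m(v)}{\sigma(v)}\le C,\qquad
|\kappa(m')-\kappa(m)|+\frac{|M_{m'}(v)-M_m(v)|}{\sigma(v)}\le C|m'-m|.
\]
\end{lemma}

\begin{proof}
The function $\kappa$ is smooth on $\mathcal O$. The derivatives of $\log M_m$ with respect to $\rho$, $U$ and $T$ are $1/\rho$, $(v-U)/T$ and $(|v-U|^2-3T)/(2T^2)$. Since $B$ is compact,
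\begin{equation}\label{eq:gauss}
M_m+|\nabla_mM_m|\le C(1+|v|^2)\,e^{-|v-U|^2/(2T)}\qquad\text{for }m\in B.
\end{equation}
The right side is at most $C\sigma$, because $U$ is bounded, $1/(2T)\ge1/3>1/4$, and $w$ grows polynomially. The mean value inequality on the convex set $B$ finishes the proof.
\end{proof}

\subsection{The equation with frozen moments}

Let $\mathcal M$ be the set of measurable maps $m:(0,t^*)\times\Omega\to B$, modulo null sets. For $m\in\mathcal M$, let $\mathcal S(m,D)$ be the solution with data $D$ of the linear equation
\[
\p_tF+v\cdot\nabla_xF=q\,(M_m-F),\qquad q=\gamma\kappa(m).
\]
By \eqref{eq:duhamel} with $g=qM_m$ and Lemma~\ref{lem:lip},
\begin{equation}\label{eq:bound}
|\mathcal S(m,D)|\le C\sigma.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $F=\mathcal S(m,D)$ and $F'=\mathcal S(m',D')$, and let $E$ be the attenuation of $q=\gamma\kappa(m)$. Then
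\begin{equation}\label{eq:compare}
|F'-F-E\,(D'-D)|(t,x,v)\le C\sigma(v)\int_0^t\|m'(s)-m(s)\|_{L^\infty_x}\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Put $q'=\gamma\kappa(m')$. The difference $F'-F$ has data $D'-D$ and solves
\[
(\p_t+v\cdot\nabla_x+q)(F'-F)=q\,(M_{m'}-M_m)+(q'-q)(M_{m'}-F').
\]
By Lemma~\ref{lem:lip} and \eqref{eq:bound}, the right side is bounded in absolute value by $C\sigma|m'-m|$. Now apply \eqref{eq:duhamel}.
\end{proof}

\begin{remark}\label{rem:large}
The condition $T\le3/2$ was used only to bound \eqref{eq:gauss} by $C\sigma$. Hence both lemmas remain true, with the same proofs, if $B$ is replaced by any compact convex subset of $\mathcal O$ and $\sigma$ by $(1+|v|)^{-6}$. The constants then depend on that subset.
\end{remark}

\section{Existence and uniqueness of bounded solutions}\label{sec:forward}

\subsection{A fixed point for the moments}

Let $\Pi:\R^5\to B$ be the nearest-point projection, which is $1$-Lipschitz. We also set
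\[
\|D\|_*:=\operatorname*{ess\,sup}_{(t,x)\in(0,t^*)\times\Omega}\ \int_{\R^3}|\phi(v)|\,|D(t,x,v)|\,dv .
\]

\begin{proposition}\label{prop:fixed}
For each $D$ there is a unique $m_D\in\mathcal M$ such that $F_D:=\mathcal S(m_D,D)$ satisfies $m_D=\Pi\langle\phi F_D\rangle$. If $E$ is the attenuation of $\gamma\kappa(m_D)$, then for any other data $D'$,
\begin{equation}\label{eq:key}
|F_{D'}-F_D-E\,(D'-D)|\le C\sigma\,\|D'-D\|_* .
\end{equation}
\end{proposition}

\begin{proof}
Define $\Phi_D:\mathcal M\to\mathcal M$ by $\Phi_D(m)=\Pi\langle\phi\,\mathcal S(m,D)\rangle$. Multiply \eqref{eq:compare} by $|\phi|$ and integrate in $v$. Since $E\le1$, we get for almost every $t$
\begin{equation}\label{eq:volterra}
\|\Phi_{D'}(m')(t)-\Phi_D(m)(t)\|_{L^\infty_x}\le\|D'-D\|_*+C_1\int_0^t\|m'(s)-m(s)\|_{L^\infty_x}\,ds.
\end{equation}
Taking $D'=D$ shows that $\Phi_D$ is a contraction with constant $1/2$ for the complete metric $\|e^{-2C_1t}(m'-m)\|_{L^\infty_{t,x}}$ on $\mathcal M$. Its unique fixed point is $m_D$.

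Next take $m=m_D$ and $m'=m_{D'}$ in \eqref{eq:volterra}. Gr\"onwall's inequality gives
\[
\|m_{D'}-m_D\|_{L^\infty_{t,x}}\le e^{C_1t^*}\|D'-D\|_* .
\]
Inserting this into \eqref{eq:compare} proves \eqref{eq:key}.
\end{proof}

\subsection{The nonlinear equation -- Proof of Theorem~\ref{thm:forward}}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
{\bf Step 1. Existence and the estimate.}
Since $\mathcal S(m_0,\mu)=\mu$, we have $m_\mu=m_0$ and $F_\mu=\mu$. Apply \eqref{eq:key} to the data $\mu$ and $D$:
\[
|F_D-\mu|\le|D-\mu|+C\sigma\|D-\mu\|_*\le C_2\,\varepsilon\,\sigma .
\]
This is \eqref{eq:forward}. It also gives $|\langle\phi F_D\rangle-m_0|\le C_3\varepsilon$, where $C_3=C_2\int|\phi|\sigma\,dv$. Let $\varepsilon_0=\min\{1,r/C_3\}$. If $\varepsilon<\varepsilon_0$, then $\langle\phi F_D\rangle$ takes values in $B$, so $m_D=\langle\phi F_D\rangle$. Thus $F_D$ solves \eqref{eq:BGK}.

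\noindent{\bf Step 2. Uniqueness.}
Let $F,F'$ be two solutions with the same data, and let $m,m'$ be their moments. These are bounded, with $\rho$ and $T$ bounded away from zero, so they take values in a compact convex subset of $\mathcal O$. By Remark~\ref{rem:large},
\[
|F'-F|\le C(1+|v|)^{-6}\int_0^t\|m'(s)-m(s)\|_{L^\infty_x}\,ds,
\]
with $C$ depending on that subset. As $|\phi|(1+|v|)^{-6}$ is integrable, taking moments and applying Gr\"onwall's inequality gives $m'=m$. Hence $F'=F$.
\end{proof}

\section{Inverse problems -- Proof of Theorems~\ref{thm:gamma} and \ref{thm:powers}}\label{sec:inverse}

From now on $F_{in}=\mu$. The hypothesis $\mathcal A_{q_1}=\mathcal A_{q_2}$ survives when $\varepsilon_0$ is decreased, so we may assume that $\varepsilon_0$ is as small as in Section~\ref{sec:forward} for both frequencies.

\subsection{Measuring the collision frequency along rays}

The rays that enter and leave $\Omega$ during $(0,t^*)$ are parametrized by
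\[
\Sigma:=\{(t,x,v)\in(0,t^*)\times S_+:\ \tau_-(x,v)<t\}.
\]
For $F_-\in\mathcal X_{\varepsilon_0}$, let $q(t,x)$ be the collision frequency of the solution with in-flow $F_-$, and put
\[
L[F_-](t,x,v):=\int_0^{\tau_-(x,v)}q(t-s,x-sv)\,ds,\qquad(t,x,v)\in\Sigma .
\]
We write $L_j$ for this quantity when the frequency is $q_j$.

\begin{proposition}\label{prop:beam}
Let $F_-\in\mathcal X_{\varepsilon_0}$ and fix $0<\eta<\varepsilon_0-\sup_t\|wf_-(t)\|_{L^\infty_{x,v}}$. For every cube $V\subset\R^3$ and almost every $(t,x,v)\in\Sigma$ with $v\in V$,
\begin{equation}\label{eq:beam}
\left|\frac{\mathcal A_q(F_-+\eta\sigma\one_V)-\mathcal A_q(F_-)}{\eta\sigma}-e^{-L[F_-]}\right|\le C|V| .
\end{equation}
Consequently, if $\mathcal A_{q_1}=\mathcal A_{q_2}$ on $\mathcal X_{\varepsilon_0}$, then $L_1[F_-]=L_2[F_-]$ almost everywhere on $\Sigma$.
\end{proposition}

\begin{proof}
By the choice of $\eta$, the in-flow $F_-+\eta\sigma\one_V$ belongs to $\mathcal X_{\varepsilon_0}$. Let $D'$ be its free transport and $D$ that of $F_-$. Then
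\[
D'-D=\eta\sigma\one_V\one_{\{\tau_-<t\}},\qquad \|D'-D\|_*\le\eta\int_V|\phi|\sigma\,dv\le C\eta|V| .
\]
On $\Sigma$ we have $E=e^{-L[F_-]}$, so \eqref{eq:beam} is \eqref{eq:key} divided by $\eta\sigma$.

If the albedo operators agree, tile $\R^3$ by cubes of side $1/n$ and apply \eqref{eq:beam} to each cube. This gives $|e^{-L_1[F_-]}-e^{-L_2[F_-]}|\le Cn^{-3}$ almost everywhere on $\Sigma$. Let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gamma} -- recovery of $\gamma$}

For $F_-=\mu$ the solution is $\mu$, so $q=\gamma$ and
\begin{equation}\label{eq:xray}
L[\mu](t,x,v)=\int_0^{\tau_-(x,v)}\gamma(x-sv)\,ds .
\end{equation}
This is the X-ray transform of $\gamma$. We include the standard Fourier slice argument for its injectivity \cite{Natterer}.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Extend $\gamma_j$ by zero outside $\Omega$. If $d/|v|<t<t^*$, then $(t,x,v)\in\Sigma$ whenever $(x,v)\in S_+$. For such $t,v$ and for $\xi\perp v$, formulas \eqref{eq:jacobian} and \eqref{eq:xray} give
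\begin{equation}\label{eq:slice}
\widehat\gamma_j(\xi):=\int_\Omega e^{-i\xi\cdot y}\gamma_j(y)\,dy
=\int_{\{x\in\p\Omega:\ \nu\cdot v>0\}}e^{-i\xi\cdot x}\,L_j[\mu](t,x,v)\,(\nu\cdot v)\,dS_x .
\end{equation}
By Proposition~\ref{prop:beam}, $\widehat\gamma_1=\widehat\gamma_2$ on the plane $v^\perp$ for almost every $v$ with $|v|>d/t^*$. The union of these planes is dense in $\R^3$, and the $\widehat\gamma_j$ are continuous. Hence $\gamma_1=\gamma_2$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:powers} -- recovery of $\alpha,\beta$}

After a translation we may assume that $\inf_\Omega x_3=0$.

\subsubsection{\bf An in-flow with prescribed moments}
Let $K=[0,1]^2\times[1,2]$, a cube of velocities on which $v_3\ge1$. The five components of $\phi$ are linearly independent on $K$, so their Gram matrix $G=\int_K\phi\otimes\phi\,dv$ is invertible. For $m_*\in B$ define
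\[
F_*(v):=\mu(v)+\one_K(v)\,\phi(v)\cdot G^{-1}(m_*-m_0).
\]
Then $\langle\phi F_*\rangle=m_*$. Since $\sigma$ has a positive lower bound on $K$, we have $F_*\in\mathcal X_{\varepsilon_0}$ for all $m_*$ close enough to $m_0$. We consider only such $m_*$.

We observe this in-flow at early times, along fast rays close to the plane $x_3=0$. For $0<\delta<t^*/4$, let
\[
\Sigma_\delta:=\big\{(t,x,v)\in(3\delta,4\delta)\times S_+:\ x_3<\delta,\ |v_3|<1,\ |v|>d/\delta\big\}.
\]

\begin{lemma}\label{lem:layer}
The set $\Sigma_\delta$ is a subset of $\Sigma$ of positive measure. If $\gamma>0$ almost everywhere, then
\begin{equation}\label{eq:ratio}
\left|\frac{L[F_*]}{L[\mu]}-\kappa(m_*)\right|\le C\delta\qquad\text{almost everywhere on }\Sigma_\delta .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1. The layer $x_3<t$.}
Let $F$ be the solution with in-flow $F_*$, and let $D$ be the free transport of its data. Let $x\in\Omega$ and $x_3<t$. If $v\in K$, then $0\le(x-\tau_-v)_3\le x_3-\tau_-$, so $\tau_-<t$ and $D(t,x,v)=F_*(v)$. If $v\notin K$, then the initial and in-flow data both equal $\mu(v)=F_*(v)$. Thus $D(t,x,\cdot)=F_*$ whenever $x_3<t$.

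By Lemma~\ref{lem:lip} and \eqref{eq:bound}, $|q(M(F)-F)|\le C\sigma$. Integrating \eqref{eq:BGK} along characteristics therefore gives $|F-D|\le Ct\sigma$. Taking moments, we find $|\langle\phi F\rangle-m_*|\le Ct$ for $x_3<t$. Since $\kappa$ is Lipschitz on $B$,
\begin{equation}\label{eq:layer}
|q(t,x)-\kappa(m_*)\gamma(x)|\le Ct\,\gamma(x)\qquad\text{for almost every $(t,x)$ with }x_3<t .
\end{equation}

\noindent{\bf Step 2. Rays inside the layer.}
The set $\{x\in\p\Omega:x_3<\delta\}$ is nonempty and relatively open. The set $\{v:|v_3|<1,\ |v|>d/\delta\}$ is nonempty, open and invariant under $v\mapsto-v$, so it meets every half-space $\{\nu(x)\cdot v>0\}$ in positive measure. Hence $\Sigma_\delta$ has positive measure.

On $\Sigma_\delta$ we have $\tau_-\le d/|v|<\delta$. Therefore $\Sigma_\delta\subset\Sigma$, and
\[
(x-sv)_3<2\delta<t-s<4\delta\qquad\text{for }0<s<\tau_- .
\]
So the whole ray lies in the layer. Integrating \eqref{eq:layer} along it and using \eqref{eq:xray}, we obtain
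\[
\big|L[F_*]-\kappa(m_*)L[\mu]\big|\le C\delta\,L[\mu]
\]
almost everywhere on $\Sigma_\delta$. Finally, $L[\mu]>0$ almost everywhere, because $\tau_->0$ and $\gamma>0$ almost everywhere.
\end{proof}

\subsubsection{\bf Reconstruction of $\alpha,\beta$}
It remains to let $\delta\to0$ for two choices of $m_*$.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $\kappa_j=\rho^{\alpha_j}T^{\beta_j}$. By Proposition~\ref{prop:beam}, the quotients $L_j[F_*]/L_j[\mu]$, $j=1,2$, agree almost everywhere on $\Sigma_\delta$. Lemma~\ref{lem:layer} then gives $|\kappa_1(m_*)-\kappa_2(m_*)|\le C\delta$ for every small $\delta$. Hence $\kappa_1(m_*)=\kappa_2(m_*)$ for all $m_*$ near $m_0$.

Fix $a>1$ close to $1$, and take $m_*=(a,0,3a)$ and $m_*=(1,0,3a)$. These correspond to $(\rho,U,T)=(a,0,1)$ and $(1,0,a)$. We get $a^{\alpha_1}=a^{\alpha_2}$ and $a^{\beta_1}=a^{\beta_2}$, so $\alpha_1=\alpha_2$ and $\beta_1=\beta_2$.
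\end{proof}

\begin{remark}
The power law was used only in the last paragraph. Everything before it applies to $q=\gamma(x)\kappa(m)$ for any positive, locally Lipschitz function $\kappa$ on $\mathcal O$ with $\kappa(m_0)=1$, with constants depending on $\kappa$. If $\gamma>0$ almost everywhere, the albedo operator thus determines $\gamma$, and it determines $\kappa$ in a neighborhood of the equilibrium state.
\end{remark}

\end{document}
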